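\documentclass[preprint,aps]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\hk}{\hat{\mathbf{k}}}
\newcommand{\hn}{\hat{\mathbf{n}}}
\newcommand{\htv}{\hat{\mathbf{t}}}
\newcommand{\hz}{\hat{\mathbf{z}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\Hdet}{\mathrm{Hdet}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{Three Photon Entanglement from Ortho-Positronium in an Arbitrary Spin State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement of the three photons from ortho-positronium is classified, at lowest order in QED, for every pure spin state and every non-collinear decay. The W-class is reached at all photon energies, which answers a question of Nowakowski and Bedoya Fierro. For an arbitrary spin density matrix the photons are genuinely tripartite entangled, with a short and explicit list of exceptions. An unpolarized source gives genuine entanglement of the W-class, with vanishing three-tangle, on the whole interior of the Dalitz plot. It violates neither the Mermin nor the Svetlichny inequality. Nevertheless the linear polarizations, which are all that Compton scattering measures, certify its entanglement everywhere. They do so across all three bipartitions except at exactly three points, and near the symmetric configuration they certify genuine tripartite entanglement.
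\end{abstract}
\maketitle

\section{Introduction}
The J-PET tomograph has turned the three photon decay of ortho-positronium into a laboratory for fundamental physics. It has used the linear polarization of the photons to test discrete symmetries \cite{JPET1} and has recently measured the Dalitz plot \cite{JPET2}. It is therefore of interest to know which kind of entanglement the photons carry, and how much of it such a detector can see.

Ac\'{\i}n, Latorre and Pascual \cite{ALP} quantized the spin along the normal to the decay plane. They found states of the Greenberger-Horne-Zeilinger (GHZ) class with a three-tangle of at most $1/3$. Nowakowski and Bedoya Fierro \cite{NB} kept the axis fixed in the laboratory and noticed phases missing in \cite{ALP}. They left open whether the other class of three-party entanglement, the W-class, is compatible with energy-momentum conservation. Hiesmayr and Moskal \cite{HM} also treated an unpolarized source. By optimizing sufficient criteria numerically they detected genuine tripartite entanglement for part of the configurations, and in the physical region only a criterion adapted to the W state succeeded. Such criteria do not determine the class. Moreover, the three spin states are related by local unitaries in \cite{ALP,HM}, and we will see that the QED amplitude does not have this property. Later work has dealt with other three body final states \cite{SS,HSSS,BH} and with the rigorous certification of two photon entanglement by Compton scattering \cite{SH,CSK}. In \cite{CSK} the three photon case is singled out as significantly harder.

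We will answer the question of \cite{NB} as part of a classification for all pure spin states (result A). We then decide genuine entanglement for all mixed spin states (B), find the class of the unpolarized state (C), and study what Compton scattering can certify (D). We use the lowest order amplitude throughout.

\section{Kinematics and decay amplitude}
We set $m_e=1$, so that in the rest frame $\sum_i\bk_i=0$ and $\sum_i k_i=2$. The indices $(i,j,l)$ always denote a cyclic permutation of $(1,2,3)$. The variables $y_i=1-k_i$ obey $\sum_i y_i=1$ and $k_i=y_j+y_l$. We consider the interior of the Dalitz plot, $y_i>0$, where no two momenta are collinear. The point $k_1=k_2=k_3$ will be called symmetric. Squaring $\bk_i=-\bk_j-\bk_l$ gives
\begin{equation}\label{f}
f_i\equiv 1-\hk_j\cdot\hk_l=\frac{2y_i}{k_jk_l}=c\,k_iy_i,\qquad c=\frac{2}{k_1k_2k_3}.
\end{equation}
We have $0<f_i<2$ and the strict triangle inequalities
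\begin{equation}\label{tri}
f_j+f_l-f_i=2c\,y_jy_l>0 .
\end{equation}

A pure spin state is a non-zero vector $\bs\in\mathbb{C}^3$. For any axis $\hz$ we have $\bs\propto\hz$ for $S_z=0$ and $\bs\propto\hat{\mathbf{x}}\pm\ii\hat{\mathbf{y}}$ for $S_z=\pm1$. The amplitude for helicities $\lambda_i=\pm1$ is proportional to $\bs\cdot\mathbf{V}$, where \cite{IZ,ALP,NB}
\begin{equation}\label{V}
\mathbf{V}=\sum_i(\lambda_i-\lambda_j)(\lambda_j+\lambda_l)\,\beps_i^*\,(\beps_j^*\cdot\beps_l^*).
\end{equation}
All dot products are bilinear, without complex conjugation. The phases of the polarization vectors amount to local unitaries and can be chosen freely. We attach them to the decay plane, while the spin axis stays arbitrary. With $\hn$ the unit vector along $\bk_1\times\bk_2$ we put
\begin{equation}
\beps_i=\frac{\hn+\ii\lambda_i\htv_i}{\sqrt2},\qquad \htv_i=\hk_i\times\hn .
\end{equation}
Note that $\htv_i\cdot\htv_j=\hk_i\cdot\hk_j$ and $\sum_ik_i\htv_i=0$.

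For three equal helicities $\mathbf{V}=0$. Let $\ket{i,\lambda}$ be the state in which photon $i$ has helicity $\lambda$ and the other two have $-\lambda$. For this state only the $i$-th term of (\ref{V}) survives, and $\beps_j^*\cdot\beps_l^*=f_i/2$. The unnormalized three photon state is therefore
\begin{equation}\label{psi}
\ket{\Psi(\bs)}=\sum_{i,\lambda}f_i\,\bs\cdot(\hn-\ii\lambda\htv_i)\,\ket{i,\lambda}
\equiv\sum_i\bigl(a_i\ket{i,+}+b_i\ket{i,-}\bigr).
\end{equation}
The map $\bs\mapsto\ket{\Psi(\bs)}$ is linear. It is injective because $\hn,\htv_1,\htv_2$ form a basis.

We also need the linear polarizations $\ket{0}$ along $\hn$ and $\ket{1}$ along $\htv_i$, with $\ket{\pm}=(\ket0\pm\ii\ket1)/\sqrt2$. For $\ket{\alpha}=\cos\alpha\ket0+\sin\alpha\ket1$ we have $\langle\alpha\ket{\pm}=e^{\pm\ii\alpha}/\sqrt2$, and (\ref{psi}) gives
\begin{equation}\label{lin}
\langle\alpha_1\alpha_2\alpha_3\ket{\Psi(\bs)}=\frac{1}{\sqrt2}\,\bs\cdot\sum_if_i\left(\hn\cos\phi_i+\htv_i\sin\phi_i\right),
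\qquad \phi_i=\alpha_i-\alpha_j-\alpha_l .
\end{equation}
Any three angles $\phi_i$ can be obtained by taking $\alpha_i=-(\phi_j+\phi_l)/2$.

\section{The three photon entanglement for a pure spin state}
A pure state of three qubits is in the GHZ-class if and only if its hyperdeterminant is non-zero. It is in the W-class if and only if the hyperdeterminant vanishes and no qubit factorizes \cite{DVC}. The three-tangle is $\tau=4|\Hdet|/\langle\Psi\ket{\Psi}^2\le1$ \cite{CKW}.

We begin with factorization. Photon 1 factorizes exactly when the matrix
\begin{equation}\label{cut}
\begin{pmatrix}0&b_3&b_2&a_1\\ b_1&a_2&a_3&0\end{pmatrix}
\end{equation}
has rank one. Its rows belong to $\lambda_1=+,-$ and its columns to $\lambda_2\lambda_3=++,+-,-+,--$. The first row vanishes only if $\bs$ is annihilated by $\hn-\ii\htv_1$, $\hn+\ii\htv_2$ and $\hn+\ii\htv_3$. These vectors are linearly independent, since $-\htv_1,\htv_2,\htv_3$ are three distinct points of a circle and hence not on a line. So the first row is non-zero. The complex conjugate vectors show the same for the second row.

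Two non-zero rows of the form (\ref{cut}) can be proportional only if $a_1=b_1=0$, which means $\bs\propto\hk_1$. The remaining condition is $a_2b_2=a_3b_3$. For $\bs=\hk_1$ we have
\begin{equation}\label{along}
a_jb_j=c^2y_j^2\,|\hk_1\times\bk_j|^2,\qquad j=2,3,
\end{equation}
and the two cross products are opposite. The condition is thus $k_2=k_3$. The same argument applies to the other photons.

Since the coefficients of $\ket{{+}{+}{+}}$ and $\ket{{-}{-}{-}}$ vanish, the hyperdeterminant \cite{CKW} reduces to
\begin{align}
\Hdet&=\Delta(x_1,x_2,x_3)\equiv x_1^2+x_2^2+x_3^2-2x_1x_2-2x_2x_3-2x_3x_1,\label{hdet}\\
x_i&=a_ib_i=f_i^2\left[(\bs\cdot\hn)^2+(\bs\cdot\htv_i)^2\right]=f_i^2\left[\bs\cdot\bs-(\bs\cdot\hk_i)^2\right].\nonumber
\end{align}
We will repeatedly use Heron's identity
\begin{equation}\label{heron}
\Delta(p^2,q^2,r^2)=-(p+q+r)(-p+q+r)(p-q+r)(p+q-r).
\end{equation}
It suggests introducing four vectors in the decay plane,
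\begin{equation}\label{u}
\bu_0=\sum_if_i\hk_i=c\sum_iy_i\bk_i,\qquad \bu_i=\bu_0-2f_i\hk_i\quad(i=1,2,3).
\end{equation}
The only linear relation among the momenta is $\sum_i\bk_i=0$. Hence $\bu_1,\bu_2,\bu_3$ never vanish, and $\bu_0$ vanishes only at the symmetric point. The two forms of $x_i$, together with $\bs\cdot\htv_i=(\hn\times\bs)\cdot\hk_i$, now give
\begin{align}
\Hdet&=-\prod_{\nu=0}^3\bs\cdot\bu_\nu &&\text{if }\bs\cdot\bs=0,\label{null}\\
\Hdet&=-\prod_{\nu=0}^3(\hn\times\bs)\cdot\bu_\nu &&\text{if }\bs\cdot\hn=0.\label{plane}
\end{align}
The states $S_z=\pm1$ have $\bs\cdot\bs=0$. They are never proportional to a real vector, and $\bs\cdot\bu_\nu=0$ is equivalent to $\hz\times\bu_\nu=0$. We have shown the following.

\medskip\noindent
\textbf{A.} \emph{Photon $i$ factorizes if and only if $k_j=k_l$ and $\bs\propto\hk_i$. Every other state is in the W-class if (\ref{hdet}) vanishes, and in the GHZ-class otherwise. In particular, the states $S_z=\pm1$ are in the W-class if and only if $\hz\times\bu_\nu=0$ for some $\nu$. The W-class is therefore reached at every interior point of the Dalitz plot.}
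\medskip

The case considered in \cite{NB} is $S_z=0$. Here $x_i=(f_i\sin\theta_i)^2$, with $\theta_i$ the angle between $\hz$ and $\bk_i$, and (\ref{heron}) reproduces the product found there. By (\ref{tri}) it is negative for $\hz=\hn$. Away from the symmetric point we can pick $i$ with $k_j\ne k_l$, and for $\hz=\hk_i$ it equals $(x_j-x_l)^2>0$. It must vanish at an interior point of the arc from $\hn$ to $\hk_i$, and there the state is in the W-class.

At the symmetric point $f_i=3/2$ and $\sum_i\htv_i=0$. For $\bs\cdot\hn=0$, Eq.~(\ref{lin}) then yields
\begin{equation}\label{W}
\ket{\Psi(\bs)}\propto(\bs\cdot\htv_1)\ket{100}+(\bs\cdot\htv_2)\ket{010}+(\bs\cdot\htv_3)\ket{001}.
\end{equation}
So $S_z=0$ gives the W-class here too, for any axis in the plane which is not along a photon. The answer to the question of \cite{NB} is thus positive for each spin projection and for all energies.

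For $\hz=\hn$ and $S_z=\pm1$ the three coefficients in (\ref{W}) have equal modulus. Up to local phases this is the W state itself. For the same axis $S_z=0$ is in the GHZ-class, with $\tau=1/3$. The phases noticed in \cite{NB} therefore change the class of the state, and the three spin states are not locally equivalent.

One can also come arbitrarily close to the GHZ state. For $\bs=\hk_3$ we have $k_1\,\bs\cdot\htv_1=-k_2\,\bs\cdot\htv_2$, and so
\begin{equation}
\ket{\Psi}\propto\ket{{+}{-}}\bigl(y_1\ket{-}+y_2\ket{+}\bigr)-\ket{{-}{+}}\bigl(y_1\ket{+}+y_2\ket{-}\bigr),
\qquad \tau=\left(\frac{y_1^2-y_2^2}{y_1^2+y_2^2}\right)^2 .
\end{equation}
The tangle takes every value in $[0,1)$. For instance, $(k_1,k_2,k_3)=(0.2,0.9,0.9)$ gives $\tau=(63/65)^2\simeq0.94$. Up to local unitaries these are the maximal slice states $\ket{000}+\ket{11}(\cos\vartheta\ket0+\sin\vartheta\ket1)$. Their largest Svetlichny value is $4\sqrt{1+\tau}$ \cite{Ghose}, which approaches the quantum limit $4\sqrt2$.

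\section{The polarized versus the unpolarized source}
A general source has a spin density matrix $R=\sum_a\bs_a\bs_a^\dagger$, where the weights are absorbed in the vectors. At fixed momenta the photons are in the state
\begin{equation}\label{rhoR}
\rho\propto\sum_a\ket{\Psi(\bs_a)}\bra{\Psi(\bs_a)}.
\end{equation}
We use the classification of \cite{ABLS}. A mixed state is biseparable if it is a mixture of pure states in each of which some photon factorizes, not necessarily the same one. Otherwise it is genuinely tripartite entangled. A genuinely entangled state is in the W-class if it is a mixture of pure states with $\Hdet=0$, i.e., if the convex roof of the three-tangle vanishes.

Every vector in any decomposition of $\rho$ lies in the range of $\rho$ and hence has the form $\ket{\Psi(\bs)}$. By injectivity, the decompositions of $\rho$ are exactly the images of the decompositions of $R$. The list of factorizing states in A then settles the general case.

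\medskip\noindent
\textbf{B.} \emph{The state $\rho$ is biseparable if and only if $R=\sum_iw_i\,\hk_i\hk_i^{T}$, with $w_i\ge0$ and $w_i=0$ unless $k_j=k_l$. In particular, for three different energies the photons are genuinely tripartite entangled whatever the spin state. If $R$ has full rank, they are so for all energies.}
\medskip

For three different energies the states (\ref{psi}) thus form a genuinely entangled subspace in the sense of \cite{DA}. Its dimension, three, is the largest possible, because every four dimensional subspace of $\mathbb{C}^2\otimes\mathbb{C}^4$ contains a product vector \cite{Par}.

Let $\rho_0$ be the state belonging to the unpolarized source, $R\propto\mathbf{1}$. It also describes a polarized source if events of all orientations are collected with uniform acceptance and the polarizations are referred to the decay plane. Indeed, (\ref{psi}) depends only on the components of $\bs$ in the frame of the event, and the average of $R$ over all rotations is proportional to $\mathbf{1}$.

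The unit matrix is the equal mixture of $S_z=0,\pm1$ along any axis, and we choose $\hz\propto\bu_1$. Then $\Hdet=0$ for $S_z=\pm1$ by (\ref{null}), and $\Hdet=0$ for $S_z=0$ by (\ref{plane}). Together with B this proves:

\medskip\noindent
\textbf{C.} \emph{At every interior point of the Dalitz plot $\rho_0$ is genuinely tripartite entangled and has zero three-tangle. It is always in the W-class.}
\medskip

This holds although almost every pure spin state gives the GHZ-class, $\Hdet$ being a non-zero polynomial in $\bs$. It turns the preference for W-type entanglement suggested in \cite{HM} into an exact statement.

The state $\rho_0$ has a simple closed form. Summing (\ref{rhoR}) over an orthonormal basis and writing $F=\sum_if_i^2$, we get
\begin{equation}\label{elements}
\bra{i,\lambda}\rho_0\ket{i',\lambda'}=\frac{f_if_{i'}}{4F}\left(1+\lambda\lambda'\,\hk_i\cdot\hk_{i'}\right).
\end{equation}
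Define
\begin{equation}
P=\frac{f_1f_2f_3}{F},\qquad C_i=\frac{f_jf_l(2-f_i)}{F}>0,\qquad D_i=\frac{2f_i^2}{F}-1 .
\end{equation}
The diagonal elements in (\ref{elements}) are $(1+D_i)/4$. An element between states which differ in one helicity equals $P/4$. If they differ in the helicities of $j$ and $l$ it equals $C_i/4$, and if they differ in all three it vanishes. Let $X,Y,Z$ be the Pauli matrices in the basis $\ket0,\ket1$. Then $Y$ is the helicity, $Z=\ket{+}\bra{-}+\mathrm{h.c.}$, and $Z\otimes Z+X\otimes X=2\ket{{+}{-}}\bra{{-}{+}}+\mathrm{h.c.}$ Comparing elements, and using $\sum_iD_i=-1$, we find
\begin{equation}\label{rho0}
8\rho_0=1+\sum_i\Bigl[PZ_i+C_i\,(Z_jZ_l+X_jX_l)+(D_i-PZ_i)\,Y_jY_l\Bigr].
\end{equation}
Thus $P$ is the degree of linear polarization of each single photon, an effect studied already by Drisko \cite{Drisko}.

From $|\sum_i\hk_i|^2\ge0$ we have $\sum_if_i\le9/2$. The inequality of the arithmetic and geometric means then gives $P\le(f_1f_2f_3)^{1/3}/3\le1/2$. The three-body correlation tensor of (\ref{rho0}) has only three non-zero entries, and their squares add up to $3P^2\le3/4$. When this sum is at most one, the correlations $\langle(\hat{\mathbf{a}}\cdot\boldsymbol{\sigma})\otimes(\hat{\mathbf{b}}\cdot\boldsymbol{\sigma})\otimes(\hat{\mathbf{c}}\cdot\boldsymbol{\sigma})\rangle$ obey all Bell inequalities with two settings per party \cite{ZB}. For an unpolarized source these correlations therefore violate neither the Mermin inequality, proposed as a test in \cite{ALP}, nor the Svetlichny inequality.

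\section{The linear versus the full polarization measurement}
Can the entanglement of $\rho_0$ be seen at all? Compton scattering on unpolarized electrons measures operators proportional to $1-{\cal A}\,(Z\cos2\chi+X\sin2\chi)$. Here $\chi$ is the azimuth of the scattered photon and ${\cal A}$ is the known analyzing power \cite{SH,CSK}. The joint distribution of the three scatterings is thus equivalent to the expectation values of all products of $1$, $X$ and $Z$. We call these the linear data. A property is certified if every three photon state with the same linear data has it, so that nothing is assumed about the source. The last term of (\ref{rho0}), which contains all the three-body correlations, is not part of these data.

The key observation is that one triple of linear polarizations is always forbidden. Consider
\begin{equation}
h(\kappa)=\Delta\left(k_1^2(y_1^2-\kappa^2),\,k_2^2(y_2^2-\kappa^2),\,k_3^2(y_3^2-\kappa^2)\right),
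\end{equation}
which is a quadratic polynomial in $\kappa^2$. By (\ref{f}), (\ref{tri}) and (\ref{heron}) we have $h(0)<0$. At $\kappa=\min_iy_i$ one argument vanishes and $h$ is a square. So there is a root with $0<\kappa\le\min_iy_i$. By (\ref{heron}) we can choose signs such that $\sum_i\pm k_i\sqrt{y_i^2-\kappa^2}=0$. With these signs we define $\phi_i\in(0,\pi)$ by
\begin{equation}\label{dark}
y_i\sin\phi_i=\kappa,\qquad y_i\cos\phi_i=\pm\sqrt{y_i^2-\kappa^2}.
\end{equation}
Then $\sum_if_i\cos\phi_i=0$ and $\sum_if_i\htv_i\sin\phi_i=c\kappa\sum_ik_i\htv_i=0$. For $\alpha_i=-(\phi_j+\phi_l)/2$ the amplitude (\ref{lin}) therefore vanishes for every $\bs$.

We use the bases $\ket{\tilde0}=\ket{\alpha_i}$, $\ket{\tilde1}=\ket{\alpha_i+\pi/2}$, whose Pauli matrices are $\tilde Z_i=Z_i\cos2\alpha_i+X_i\sin2\alpha_i$ and $\tilde X_i=X_i\cos2\alpha_i-Z_i\sin2\alpha_i$. For an arbitrary state let $p_m$ be the probability that exactly $m$ photons are in $\ket{\tilde1}$, and put
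\begin{equation}
K_i=\tfrac12\bigl\langle(1+\tilde Z_i)\tilde X_j\tilde X_l\bigr\rangle,\qquad K=K_1+K_2+K_3 .
\end{equation}
All of these are linear data. We bound them by adapting an argument of G\"uhne and Seevinck \cite{GS} to these observables.

For a pure state with coefficients $d_{abc}$ in the new bases, $K_3=2\,\mathrm{Re}\,(d_{000}^*d_{110}+d_{100}^*d_{010})$, and similarly for $K_1$ and $K_2$. If photon 1 factorizes, then $d_{100}d_{010}=d_{000}d_{110}$ and $d_{100}d_{001}=d_{000}d_{101}$. Hence
\begin{gather}
|K_3|\le4|d_{000}d_{110}|,\qquad |K_2|\le4|d_{000}d_{101}|,\nonumber\\
|K_1|\le2|d_{000}d_{011}|+|d_{010}|^2+|d_{001}|^2 .
\end{gather}
We add these bounds with the help of the Cauchy-Schwarz inequality and $4^2+4^2+2^2=6^2$. Since $\sqrt{p_0p_2}$ is concave, the results extend to mixtures:
\begin{align}
|K_j|,\,|K_l|&\le4\sqrt{p_0p_2}&&\text{for states separable across }i|jl,\label{w1}\\
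K&\le p_1+6\sqrt{p_0p_2}&&\text{for all biseparable states.}\label{w2}
\end{align}

For $\rho_0$, Eq.~(\ref{rho0}) and $2(\alpha_j-\alpha_l)=\phi_j-\phi_l$ give
\begin{gather}
K_i=\tfrac12C_i\cos(\phi_j-\phi_l),\label{Ki}\\
8p_0=1+P\sum_i\cos2\alpha_i+2K,\qquad 8p_1=3+P\sum_i\cos2\alpha_i-2K .\nonumber
\end{gather}
By construction $p_0=0$, and so $p_1=1/4-K/2$. Inequality (\ref{w2}) is violated exactly when $K>1/6$.

Suppose now that a state separable across $1|23$ has the linear data of $\rho_0$. Then (\ref{w1}) and (\ref{Ki}) require $\cos(\phi_1-\phi_2)=\cos(\phi_1-\phi_3)=0$. As all three angles lie in $(0,\pi)$, this forces $\phi_2=\phi_3$. By (\ref{dark}) we get $y_2=y_3$, $|\cos\phi_1|=\kappa/y_2$ and $|\cos\phi_2|=\kappa/y_1$. The relation $\sum_if_i\cos\phi_i=0$ becomes $k_1y_1^2=2k_2y_2^2$. With $k_1=2y_2$ and $k_2=y_1+y_2$ this reads $y_1^2=y_1y_2+y_2^2$. Only one point is left,
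\begin{equation}\label{gold}
y_1=\frac{1}{\sqrt5},\qquad y_2=y_3=\frac{y_1}{g},\qquad g=\frac{1+\sqrt5}{2},
\end{equation}
with photon energies of about $282$, $370$ and $370$~keV.

This point is a true exception. There $f_1=2\sqrt5/g^2$ and $f_2=f_3=\sqrt5/g$, which gives $C_1=1/(5g+4)$, $C_2=C_3=g^2C_1$ and $P=(3g+1)C_1$. The operator
\begin{equation}
\rho'=\frac18\Bigl\{1+\sum_i\bigl[PZ_i+C_i(Z_jZ_l+X_jX_l)\bigr]+C_1Y_2Y_3\Bigr\}
\end{equation}
has unit trace and the linear data of $\rho_0$. We check that $4\rho'/C_1$ is positive. The vectors $\ket{101}-\ket{110}$ and $\ket{001}-\ket{010}$ are eigenvectors with the positive eigenvalues $g^2-1$ and $2g^3-1$. The rest consists of the two blocks
\begin{equation}
\begin{pmatrix}g^6&0&g^2/\sqrt2\\0&1&g^2/\sqrt2\\g^2/\sqrt2&g^2/\sqrt2&g^2+1\end{pmatrix},\qquad
\begin{pmatrix}g^{-2}&0&g^2/\sqrt2\\0&g^4&g^2/\sqrt2\\g^2/\sqrt2&g^2/\sqrt2&2g^3+1\end{pmatrix},
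\end{equation}
in the bases $\ket{000},\ket{011},(\ket{101}+\ket{110})/\sqrt2$ and $\ket{111},\ket{100},(\ket{001}+\ket{010})/\sqrt2$. The Schur complements of the upper $2\times2$ corners are $g^2+1-(g^{-2}+g^4)/2$ and $2g^3+1-(g^6+1)/2$. Both vanish because $g^2=g+1$, so $\rho'\ge0$.

Since $\rho'$ does not contain $Y_1$, it is invariant under transposition of photon 1. A state on $\mathbb{C}^2\otimes\mathbb{C}^N$ which is invariant under transposition of the qubit is separable \cite{KCKL}. (The same fact was used for measurements of $X$ and $Z$ in quantum key distribution \cite{CLL}.) Hence $\rho'$ is separable across $1|23$, and we arrive at our last result.

\medskip\noindent
\textbf{D.} \emph{The linear data of $\rho_0$ can be reproduced by a state separable across $i|jl$ if and only if $y_i=1/\sqrt5$ and $y_j=y_l$. They therefore certify entanglement at every interior point of the Dalitz plot, and entanglement across all three bipartitions at all but three points. They certify genuine tripartite entanglement whenever}
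\begin{equation}\label{crit}
\sum_iC_i\cos(\phi_j-\phi_l)>\frac13 .
\end{equation}

At the symmetric point $\kappa=1/3$, $\phi_i=\pi/2$ and $C_i=1/6$. The forbidden triple has all three polarizations in the decay plane, and the left hand side of (\ref{crit}) is $1/2$. Explicitly, $K=1/4$, $p_1=1/8$ and $p_2=1/2$, so (\ref{w2}) is violated by a factor of two. By continuity it is violated in a neighborhood of this point as well.

The test is demanding, because it relies on the smallness of $p_0$. If a fraction $q$ of white noise is admixed at the symmetric point, (\ref{w2}) is violated only for $1-4q>6\sqrt{q(4-q)}$, that is, for $q$ below about $0.66\%$. We do not claim that this inequality is optimal.

\section{Conclusions}
At given photon energies the spin of ortho-positronium selects the class of the three photon state. Both classes are always available. The W state occurs exactly, and the GHZ state can be approached arbitrarily well. Mixing the spin states does not destroy genuine tripartite entanglement, apart from the cases listed in B, and complete mixing always leaves a state of the W-class. Its entanglement does not show up in the Mermin and Svetlichny inequalities, but it can in principle be certified by Compton scattering without polarizing the source.

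Three questions remain open. We have not located the boundary between the W-class and the GHZ-class for general partially polarized sources. The region where linear data certify genuine entanglement contains (\ref{crit}) and excludes the three points of type (\ref{gold}), but we have not determined its exact shape. Finally, an experiment will have to account for radiative corrections and finite resolution, which can make $p_0$ non-zero. Inequalities (\ref{w1}) and (\ref{w2}) remain valid in that case, since their derivation does not use the decay amplitude.

\end{document}
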